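\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{hyp}{Hypothesis}

\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\DP}{\m D[\PP]}
\newcommand{\csat}{\textup{\textsc{Csat}}}
\newcommand{\ceqv}{\textup{\textsc{Ceqv}}}
\newcommand{\polsat}{\textup{\textsc{PolSat}}}
\newcommand{\poleqv}{\textup{\textsc{PolEqv}}}
\newcommand{\pand}{\mathsf{AND}}
\newcommand{\cmod}{\mathsf{MOD}}
\newcommand{\alt}{\operatorname{alt}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Sharp exponents for nilpotent algebras]{Sharp exponents for circuit satisfiability over nilpotent algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

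\begin{abstract}
Idziak, Kawa\l{}ek and Krzaczkowski gave nearly matching conditional bounds for circuit satisfiability over one family of nilpotent algebras, with a single prime on each of $h$ supernilpotent levels. We extend their upper bounds to all finite nilpotent algebras from congruence modular varieties, and show that the resulting exponents are sharp for every distribution of primes among the levels.

The distribution determines two explicit integers $\sigma$ and $\tau$. Under the Strong Exponential Size Hypothesis, satisfiability and equivalence of circuits of size $s$ are decidable in probabilistic time $2^{O(\log^{\sigma}s)}$ and $2^{O(\log^{\tau}s)}$, respectively. For every distribution we construct an algebra for which neither exponent can be lowered, assuming the Satisfiability Hypothesis in place of the recently refuted Exponential Time Hypothesis. With $h$ levels and $\omega$ primes, the worst-case exponent for satisfiability is exactly $(\omega-1)(h-1)$. The upper bounds also hold for equations over solvable groups.
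\end{abstract}

\keywords{circuit satisfiability, intermediate problems, nilpotent algebras, modular circuits, solving equations}

\maketitle

\section{Introduction}

For a finite algebra $\m A$, consider circuits whose gates are constants and basic operations of $\m A$. Following \cite{ik18}, we study two problems about a pair of such circuits:
\begin{itemize}
\item $\csat(\m A)$: do they agree on some input?
\item $\ceqv(\m A)$: do they agree on every input?
\end{itemize}
Throughout, $s\geq2$ is the total size of the circuits, input gates included. All algebras are finite, have finite signature and lie in congruence modular varieties. Both problems are in \textsf{P} for supernilpotent algebras \cite{ik18}. Our subject is the remaining nilpotent algebras.

Idziak, Kawa\l{}ek and Krzaczkowski \cite{ikk20} stratified these algebras into supernilpotent levels. For primes $p_1\neq p_2\neq\dots\neq p_h$ they analysed one algebra $\m D[p_1,\dots,p_h]$ with $h$ levels. They obtained a lower bound $2^{\Omega(\log^{h-1}s)}$ from the Exponential Time Hypothesis (ETH). They also gave a deterministic algorithm of time $2^{O(\log^{h}s)}$ and a probabilistic one of time $2^{O(\log^{h-1}s)}$, assuming the following Strong Exponential Size Hypothesis. A gate $\cmod_p^R$ tests whether the sum of its Boolean inputs lies in $R\subseteq\Z_p$. A $CC[p_1,\dots,p_d]$-circuit has $d$ layers, the $i$-th consisting of gates $\cmod_{p_i}^R$.

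\begin{hyp}[SESH]
For all primes $p_1,\dots,p_d$ with $d\geq2$, the $CC[p_1,\dots,p_d]$-circuits computing $\pand_n$ have size $2^{\Omega(n^{1/(d-1)})}$.
\end{hyp}

Later work extended parts of this picture. Kompatscher \cite{kom21} proved the lower bound for every nilpotent algebra of Fitting length $h$, that is, one which needs exactly $h$ supernilpotent levels. The analogous bound for equations over solvable groups is in \cite{weiss,ikkw}. The paper \cite{ikk22} showed that several primes on one level make modular circuits more powerful, and that two levels can then already be hard. For two levels, \cite{ikkw22,ikk25} give probabilistic polynomial algorithms in certain cases, under the Constant Degree Hypothesis. For arbitrary nilpotent algebras, the known upper bound is $2^{O(\log^t s)}$ \cite{kom19}, where $t$ comes from an unspecified exponent in a conjecture of Barrington, Straubing and Th\'erien \cite{bst}. As far as we know, no matching superpolynomial bounds were available beyond the algebras $\m D[p_1,\dots,p_h]$.

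The lower bounds also need a new foundation. Two preprints of October 2026 refute ETH by solving 3-SAT in time $2^{o(n)}$; see \cite{openai} and the account in \cite{sh26}. The older hypothesis of Stearns and Hunt \cite{sh90} is not affected by these algorithms. We use its bounded-error version.

\begin{hyp}[SH]
There is no $\eps>0$ for which a bounded-error probabilistic algorithm decides satisfiability of 3-CNF formulas with $m$ clauses in time $O(2^{m^{1-\eps}})$.
\end{hyp}

Our bounds depend on which primes occur on which level. A \emph{profile} is a sequence $\PP=(P_1,\dots,P_h)$ of nonempty finite sets of primes. We require $h\geq2$ and that at least two different primes occur, since the excluded cases concern only supernilpotent algebras. A nilpotent algebra $\m A$ \emph{has profile} $\PP$ if it has congruences
\[
0=\theta_0\leq\theta_1\leq\dots\leq\theta_h=1
\]
such that each $\theta_j/\theta_{j-1}$ is a supernilpotent congruence of $\m A/\theta_{j-1}$ whose block sizes have all their prime divisors in $P_j$. Every nilpotent algebra has a profile.

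An \emph{alternation} in a word is a pair of adjacent letters that are different. For nonempty sets $Q_1,\dots,Q_t$, let $\alt(Q_1,\dots,Q_t)$ be the least number of alternations in a word $u_1\cdots u_t$, where $u_j$ lists the elements of $Q_j$ in some order. Put
\begin{align*}
\sigma=\sigma(\PP)&=\max_{r\in P_h}\ \alt(P_1,\dots,P_{h-1},\{r\}),\\
\tau=\tau(\PP)&=\max_{p\in P_1,\ r\in P_h}\ \alt(\{p\},P_2,\dots,P_{h-1},\{r\}).
\end{align*}
Then $\sigma\geq\tau\geq1$. The algebra $\m D[p_1,\dots,p_h]$ has profile $(\{p_1\},\dots,\{p_h\})$, for which $\sigma=\tau=h-1$. The profile $(\{2\},\{3,5\},\{2\})$ has three levels but $\sigma=\tau=3$. The profile $(\{2,3\},\{5\})$ has $\sigma=2$ and $\tau=1$.

\begin{thm}\label{thm-lower}
For every profile $\PP$ there is a nilpotent algebra $\DP$ with this profile such that satisfiability of a 3-CNF formula with $m\geq2$ clauses reduces deterministically
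\begin{itemize}
\item to $\csat(\DP)$ in time $2^{O(m^{1/\sigma}\log m)}$,
\item to the complement of $\ceqv(\DP)$ in time $2^{O(m^{1/\tau}\log m)}$.
\end{itemize}
Hence, if SH holds and $\sigma\geq2$, then for no $\eps>0$ does $\csat(\DP)$ have a probabilistic algorithm of time $2^{O(\log^{\sigma-\eps}s)}$. The same is true of $\ceqv(\DP)$ with $\tau$ in place of $\sigma$.
\end{thm}

The next two theorems apply to every algebra with the given profile. They contain Theorems 1.2 and 1.3 of \cite{ikk20} as special cases and use the same hypothesis.

\begin{thm}\label{thm-det}
Assume SESH. For every nilpotent algebra $\m A$ with profile $\PP$, the problems $\csat(\m A)$ and $\ceqv(\m A)$ have deterministic algorithms of time $2^{O(\log^{\sigma+1}s)}$ and $2^{O(\log^{\tau+1}s)}$, respectively.
\end{thm}

\begin{thm}\label{thm-prob}
Assume SESH. For every nilpotent algebra $\m A$ with profile $\PP$, the problems $\csat(\m A)$ and $\ceqv(\m A)$ have probabilistic algorithms with one-sided error of time $2^{O(\log^{\sigma}s)}$ and $2^{O(\log^{\tau}s)}$, respectively.
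\end{thm}

Define the \emph{exponent} of a problem as the infimum of those $e\geq1$ for which it has a probabilistic algorithm of time $2^{O(\log^e s)}$. Under SH and SESH, the largest exponents of $\csat$ and $\ceqv$ among algebras with profile $\PP$ are thus exactly $\sigma(\PP)$ and $\tau(\PP)$. In particular the two problems can have different exponents for the same algebra. We single out two consequences.

\begin{cor}\label{cor-worst}
Assume SH and SESH, and let $h,\omega\geq2$. Among nilpotent algebras of Fitting length at most $h$ whose order has at most $\omega$ prime divisors, the largest exponent of $\csat$ is $(\omega-1)(h-1)$. The largest exponent of $\ceqv$ is $(\omega-1)(h-2)$ if $\omega\geq3$ and $h\geq4$, and $(\omega-1)(h-2)+1$ otherwise.
\end{cor}

\begin{cor}\label{cor-two}
Assume SH and SESH. For every nilpotent algebra of order $p^aq^b$ and Fitting length $h\geq3$, both $\csat$ and $\ceqv$ have exponent exactly $h-1$.
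\end{cor}

Several ingredients come from earlier work. Deriving sparse solutions, and many solutions, from the absence of small conjunctions is the strategy of \cite{ikk20}. Translations into modular circuits appear in \cite{bst,kom19}. The lower bound uses the counting method of Barrington, Beigel and Rudich \cite{bbr}, iterated over the levels as in \cite{ikk22}.

What we add is an exact count of layers. In the upper bound we vary one prime component of the input at a time and arrange the remaining components in a word with few alternations, so that SESH applies. Nonlinearity within a level costs one more layer. We recover this cost by replacing each input bit with a conjunction of $\log s$ bits, a self-reduction in the spirit of \cite{ak}. In the lower bound we show that every alternation of an optimal word can be exploited.

Section \ref{sec-strat} introduces coordinates for nilpotent algebras. Section \ref{sec-main} proves the results above, and Section \ref{sec-groups} treats solvable groups. Constants hidden in $O(\cdot)$, and in the word ``bounded'', depend only on the fixed algebra and profile. We write $[E]$ for the $0/1$ indicator of a condition $E$.

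\section{Stratification by primes}\label{sec-strat}

We use the commutator theory of \cite{fm}. A nilpotent algebra in a congruence modular variety has a Mal'cev term, and its quotients are nilpotent. We need two structural results. The first is due to Mayr and Szendrei \cite[Theorem 4.2]{ms}.

\begin{fact}\label{fact-ms}
Let $\alpha$ be a supernilpotent congruence of a finite Mal'cev algebra. There are congruences $\beta_1,\dots,\beta_t\leq\alpha$ and primes $q_1,\dots,q_t$ such that $\bigwedge_i\beta_i=0$, that $(\beta_1\wedge\dots\wedge\beta_{i-1})\circ\beta_i=\alpha$ for $i>1$, and that the size of every block of $\alpha/\beta_i$ is a power of $q_i$.
\end{fact}

The second is \cite[Proposition 7.1]{fm}, in the form for arbitrary central congruences stated in \cite{kom21}.

\begin{fact}\label{fact-fm}
Let $\zeta$ be a congruence of a Mal'cev algebra $\m B$ with $[1,\zeta]=0$. Then $B$ can be identified with $V\times B/\zeta$, where $V$ is an abelian group and the second projection is the quotient map, so that the $V$-component of $f((v_1,b_1),\dots,(v_k,b_k))$ is
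\[
\sum_i M_{f,i}v_i+\widehat f(b_1,\dots,b_k)
\]
for every basic operation $f$. Here the $M_{f,i}$ are endomorphisms of $V$ and $\widehat f$ is a function into $V$.
\end{fact}

A \emph{frame} with profile $\PP$ on a set $A$ is an identification $A=\prod_{c\in C}V_c$ together with a strict partial order $\prec$ on the finite set $C$ of \emph{slots}, subject to two conditions:
\begin{itemize}
\item each slot $c$ has a level $j(c)\in\{1,\dots,h\}$ and a prime $p(c)\in P_{j(c)}$, and $V_c$ is a vector space over $\Z_{p(c)}$ with a fixed basis;
\item if $c'\prec c$, then either $j(c')>j(c)$, or $c'$ and $c$ have the same level and the same prime.
\end{itemize}
Information will flow from $c'$ to $c$ when $c'\prec c$. Thus it flows from level $h$ towards level $1$, and never between different primes of one level.

\begin{prp}\label{prp-frame}
A nilpotent algebra $\m A$ with profile $\PP$ has a frame with profile $\PP$ in which every basic operation satisfies
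\begin{equation}\label{eq-triangular}
f(x_1,\dots,x_k)_c=\sum_i M_{f,c,i}\,(x_i)_c+\widehat f_c\bigl((x_i)_{c'}:i\leq k,\ c'\prec c\bigr),
\end{equation}
with linear maps $M_{f,c,i}$.
\end{prp}

\begin{proof}
For $j=h,\dots,1$ we extend a frame on $A/\theta_j$ to one on $A/\theta_{j-1}$. Passing to a quotient, assume $\theta_{j-1}=0$, and apply Fact \ref{fact-ms} to $\alpha=\theta_j$. The homomorphism
\[
a\longmapsto(a/\beta_1,\dots,a/\beta_t)
\]
is injective because $\bigwedge_i\beta_i=0$. By induction on $i$, the relational products in Fact \ref{fact-ms} show that its image consists of all tuples whose entries lie over one and the same element of $A/\theta_j$. It therefore suffices to introduce coordinates on each $A/\beta_i$ over $A/\theta_j$ separately.

Choose a maximal chain of congruences from $\beta_i$ to $\theta_j$. Each step is a minimal nonzero congruence $\zeta$ of a nilpotent quotient. If $[1,\zeta]=\zeta$, then $\zeta$ lies below every term of the lower central series, which is impossible. So $[1,\zeta]=0$ and Fact \ref{fact-fm} applies. The order of the resulting group $V$ divides a block size of $\theta_j/\beta_i$, so it is a power of $q_i$, and $q_i\in P_j$. The proper subgroup $q_iV$ is invariant under all $M_{f,i}$ and so defines a congruence strictly below $\zeta$. Hence $q_iV=0$.

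We make $V$ a slot of level $j$ and prime $q_i$. Its predecessors are the slots of $A/\theta_j$ and the slots of the higher steps of the same chain. Then \eqref{eq-triangular} is the formula of Fact \ref{fact-fm}.
\end{proof}

The upper bounds use only the following consequence. Given a frame on $A$, a \emph{layered system of size $s$} is a family of at most $s$ functions $A^n\to A$, called \emph{nodes}, with $n\leq s$ and the following property. For each node $g$ and slot $c$, the component $g_c$ is a sum in $V_c$ of at most $s$ terms, and each term is a function of boundedly many values of the form $(x_i)_c$ or $g'_{c'}$, where $g'$ is a node and $c'\prec c$.

\begin{lm}\label{lm-layered}
The functions computed at the gates of circuits over $\m A$ of total size $s$ form a layered system of size $s$.
\end{lm}

\begin{proof}
Fix $c$. For an input gate $\gamma=x_i$ let $T_\gamma=(x_i)_c$. For a constant gate let $T_\gamma$ be its $c$-component. For any other gate let $T_\gamma$ be the term $\widehat f_c$ of \eqref{eq-triangular}, evaluated at the arguments of the gate. By induction on the circuit, $g_c=\sum_\gamma M_{g,\gamma}T_\gamma$ for some linear maps $M_{g,\gamma}$.
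\end{proof}

We finish with two observations on the numbers $\sigma$ and $\tau$.

\begin{lm}\label{lm-alt}
\begin{enumerate}
\item If $1\leq j<k\leq h$, $p\in P_j$ and $r\in P_k$, then
\[
\alt(\{p\},P_{j+1},\dots,P_{k-1},\{r\})\leq\tau .
\]
For all $k$ and $r\in P_k$ we have $\alt(P_1,\dots,P_{k-1},\{r\})\leq\sigma$.
\item If $P_1=\dots=P_h=P$ and $|P|=\omega$, then $\sigma=(\omega-1)(h-1)$ and $\tau=(\omega-1)(h-2)+\delta$, where $\delta=0$ if $\omega\geq3$ and $h\geq4$, and $\delta=1$ otherwise.
\end{enumerate}
\end{lm}

\begin{proof}
Part (1) holds because deleting letters never increases the number of alternations.

For (2), a listing of $P$ has $\omega-1$ alternations and may begin and end with any two different letters. In the case of $\sigma$, choosing the listings from right to left avoids alternations at all junctions. In the case of $\tau$, the same procedure avoids all but the first. All of them can be avoided exactly when the complete graph on $P$ has a walk of length $h-2$ from $p$ to $r$. Such walks exist for all $p,r$ if and only if $\omega\geq3$ and $h\geq4$.
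\end{proof}

\section{A paradigm for each profile}\label{sec-main}

Let $\DP$ be the abelian group $\prod_{j=1}^h\prod_{p\in P_j}\Z_p$, and let $1_{j,p}$ be the unit vector of its coordinate $(j,p)$. We expand this group by the coordinate projections $e_{j,p}(x)=x_{j,p}\cdot1_{j,p}$ and, for $j<h$, by the zero tests
\[
z_{j,p}(x)=[\text{all coordinates of $x$ on levels greater than $j$ are }0]\cdot1_{j,p}.
\]
Let $\theta_j$ identify the elements that agree on all levels greater than $j$. On level $j$, every operation is a linear function of level $j$ plus a function of the greater levels. So $\theta_j/\theta_{j-1}$ is central, and hence supernilpotent. Thus $\DP$ is nilpotent and has profile $\PP$.

For alternating singletons $P_j=\{p_j\}$ this algebra is polynomially equivalent to $\m D[p_1,\dots,p_h]$. Indeed, the operation $v_j$ of \cite{ikk20} is $1_{j,p_j}-z_{j,p_j}(e_{j+1,p_{j+1}}(x))$. Conversely, $z_{j,p_j}$ is obtained by carrying the bits $[x_i\neq0]$, $i>j+1$, to level $j+1$ with the operations $v_i$ and then applying Lemma \ref{lm-interp} below.

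\subsection{The structure of circuits}

We begin with a standard interpolation lemma; compare \cite{bst} and \cite[Lemma 3.1]{ikk18}.

\begin{lm}\label{lm-interp}
Fix primes $q_1,\dots,q_k$, not necessarily distinct, and a prime $q$ different from all of them. Every function $g:\Z_{q_1}^{t_1}\times\dots\times\Z_{q_k}^{t_k}\to\Z_q$ is a $\Z_q$-linear combination of the indicators
\[
[\lambda_1\cdot x_1=d_1,\ \dots,\ \lambda_k\cdot x_k=d_k],\qquad \lambda_i\in\Z_{q_i}^{t_i},\quad d_i\in\Z_{q_i}.
\]
For $t=\sum_i t_i\geq1$ there are $2^{O(t)}$ of these, and the coefficients can be found from the table of $g$ in time $2^{O(t)}$.
\end{lm}

\begin{proof}
The order of the domain is prime to $q$, so $g$ is a linear combination of its characters over the algebraic closure $F$ of $\Z_q$. Each character is a function of a tuple $(\lambda_i\cdot x_i)_i$, and so an $F$-linear combination of the indicators. Apply a $\Z_q$-linear projection of $F$ onto $\Z_q$ to the coefficients. They can be computed by Gaussian elimination.
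\end{proof}

Fix primes $w_0\neq w_1\neq\dots\neq w_d$ and a set of Boolean variables. A \emph{$0$-form} is a constant plus a sum of variables, taken modulo $w_0$. For $i\geq1$, an \emph{$i$-form} is a constant plus a sum of indicators $[F\in R]$, taken modulo $w_i$, where the $F$ are $(i-1)$-forms. Summands may be repeated. The \emph{size} of a form is the number of nodes in its tree.

If $F$ is a $d$-form, then $[F\in R]$ is computed by a modular circuit of the same size with $d+1$ layers, whose primes are $w_0,\dots,w_d$. A linear combination of $t$ many $i$-forms of size at most $S$ is an $i$-form of size $O(tS)$.

\begin{lm}\label{lm-forms}
Let $1\leq i\leq d$, let $F_1,\dots,F_t$ be forms of size at most $S\geq2$, and let $G$ be any $\Z_{w_i}$-valued function of them.
\begin{enumerate}
\item If all $F_\nu$ are $(i-1)$-forms, then $G$ is an $i$-form of size $2^{O(t)}S$.
\item If $t$ is bounded and each $F_\nu$ is an $i_\nu$-form with $i_\nu\leq i$, then $G$ is an $i$-form of size $S^{O(1)}$.
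\end{enumerate}
\end{lm}

\begin{proof}
Part (1) is Lemma \ref{lm-interp} with $k=1$.

For (2), note that a $0/1$-valued $k$-form $F$ equals the $(k+1)$-form $[F=1]$. So if $i_\nu<i$, we may replace $F_\nu$ by the indicators $[F_\nu=a]$, written as $i$-forms. Now all arguments are $i$-forms, and $G$ is a polynomial of bounded degree in them over $\Z_{w_i}$. Expanding it gives $S^{O(1)}$ products of boundedly many indicators of $(i-1)$-forms. Apply (1) to each product and add.
\end{proof}

We now come to the main step of the upper bounds. Let $g,g'$ be nodes of a layered system of size $s$ over a frame with profile $\PP$. We consider sets $Z\subseteq A^n$ of two kinds, each with an associated number $e$:
\begin{equation}\label{eq-Z}
\begin{aligned}
Z&=\{x: g(x)=g'(x)\}, & e&=\sigma;\\
Z&=\{x: g_{c_1}(x)\neq g'_{c_1}(x)\}\ \text{ for a slot }c_1, & e&=\tau.
\end{aligned}
\end{equation}
For a slot $c_0$, a \emph{$c_0$-section} of $Z$ is the subset of $V_{c_0}^n$ obtained by fixing the components of $x_1,\dots,x_n$ in all other slots.

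\begin{prp}\label{prp-cube}
Assume SESH. Let $Y$ be a $c_0$-section of a set $Z$ from \eqref{eq-Z}. Suppose that $a\in Y$ and that $y_1,\dots,y_\ell\in V_{c_0}^n$ are linearly independent, with
\[
a+\sum_{i\in I}y_i\notin Y\qquad\text{for every nonempty }I\subseteq\{1,\dots,\ell\}.
\]
Then $\ell=O(\log^e s)$.
\end{prp}

\begin{proof}
Let $c_0$ have level $k$ and prime $r$. Call a slot \emph{live} if it has level less than $k$, or has level $k$ and prime $r$. The predecessors of a slot that is not live are not live either. So by induction along $\prec$, the components of all nodes in such slots stay constant while only the $c_0$-components of the input vary.

\emph{Choice of the layers.} For $Z$ of the first kind, call all live slots \emph{relevant}. By Lemma \ref{lm-alt} there is a word $u_1\cdots u_{k-1}\,r$ with at most $\sigma$ alternations, in which $u_j$ lists $P_j$.

For $Z$ of the second kind, let $c_1$ have level $j$ and prime $p$. If $c_1$ is not live, then $Y=V_{c_0}^n$ and $\ell=0$. Otherwise call a live slot relevant if it has level greater than $j$, or has level $j$ and prime $p$. If $j=k$, take the one-letter word $r$. If $j<k$, take a word $p\,u_{j+1}\cdots u_{k-1}\,r$ with at most $\tau$ alternations.

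In both cases, every live predecessor of a relevant slot is relevant, and the level and prime of a relevant slot single out one letter of the word. Read the word from right to left and merge equal adjacent letters. This gives primes
\[
r=w_1\neq w_2\neq\dots\neq w_d,\qquad 1\leq d\leq e+1 .
\]
Let $\pi(c)$ be the position in this sequence of the letter belonging to the relevant slot $c$. Then $w_{\pi(c)}=p(c)$ and $\pi(c_0)=1$. By the definition of a frame, $c'\prec c$ implies $\pi(c')\leq\pi(c)$. Finally, let $w_0$ be the least prime different from $r$.

\emph{The substitution.} Put $t=\lceil\log s\rceil$. Take $\ell$ disjoint groups of $t$ Boolean variables, and let $b_i$ be the conjunction of the $i$-th group. Set the $c_0$-components of the input to
\begin{equation}\label{eq-subst}
a+\sum_{i=1}^{\ell}(1-b_i)\,y_i .
\end{equation}
This point lies in $Y$ if and only if all $\ell t$ variables equal $1$. By Lemma \ref{lm-forms}(1), each $b_i$ is a $1$-form of size $2^{O(t)}=s^{O(1)}$. Linear independence gives $\ell=O(s)$. Hence each scalar coordinate of \eqref{eq-subst} is a $1$-form of size $s^{O(1)}$.

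\emph{The simulation.} We claim that for every node $f$ and relevant slot $c$, each scalar coordinate of $f_c$ is a $\pi(c)$-form of size $s^{O(1)}$. Use induction along $\prec$. The coordinate is a sum modulo $w_{\pi(c)}$ of at most $s$ terms. Each term is a function of boundedly many scalars, and each of these is a constant, a coordinate of \eqref{eq-subst}, or a coordinate of a node in a relevant slot $c'\prec c$. These scalars are forms of index at most $\pi(c)$ and size $s^{O(1)}$, so Lemma \ref{lm-forms}(2) applies to each term. The number of slots is bounded, so the sizes remain polynomial. This proves the claim.

Membership of \eqref{eq-subst} in $Y$ is a function of boundedly many of these forms. By Lemma \ref{lm-forms}(2), its indicator is a $d$-form of size $s^{O(1)}$. We have obtained a circuit for $\pand_{\ell t}$ of size $s^{O(1)}$, with $d+1\geq2$ layers and one prime in each layer. Only boundedly many sequences of primes can arise here. SESH now gives $\ell t=O(\log^d s)$, and therefore $\ell=O(\log^{d-1}s)=O(\log^e s)$.
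\end{proof}

\subsection{Lower bound}

We prove Theorem \ref{thm-lower}. Fix $r\in P_h$ and an integer $K\geq2$. A variable $x_i$ of $\DP$ encodes the truth value $[e_{h,r}(x_i)\neq0]$, so every clause becomes a Boolean function of the $x_i$. A \emph{$b$-block} is a conjunction of at most $K^b$ clauses.

An \emph{atom} of level $j$ and prime $q$ is a polynomial of $\DP$ whose values vanish outside the coordinate $(j,q)$, and which we can write down in time $2^{O(K\log K)}$. We regard it as a $\Z_q$-valued function. The hidden constant will grow from one level to the next, but only boundedly many times. The polynomials $e_{h,r}(x_i)$ are atoms, and a $0$-block is a function of at most three of them.

\begin{lm}\label{lm-count}
Let $j<h$, let $\emptyset\neq U\subseteq P_j$, and let $b\geq0$. Suppose that for each $q\in U$, every $b$-block is a function of boundedly many atoms with levels greater than $j$ and primes different from $q$. Then every $(b+|U|)$-block is a conjunction $\bigwedge_{q\in U}f_q$, where $f_q$ is a $0/1$-valued atom of level $j$ and prime $q$.
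\end{lm}

\begin{proof}
Split the given block into $b$-blocks $B_1,\dots,B_M$ with $M\leq K^{|U|}$, and let $W$ be the number of false ones. For $q\in U$, let $Q_q$ be the least power of $q$ exceeding $K$, and put $f_q=[Q_q\text{ divides }W]$. The numbers $Q_q$ are pairwise coprime and their product exceeds $M$. So $W=0$ if and only if all $f_q$ equal $1$.

Fix $q$ and write $Q=Q_q$. We have
\begin{equation}\label{eq-bbr}
f_q\equiv\sum_{i<Q}(-1)^i\binom Wi
=\sum_{T\subseteq\{1,\dots,M\},\ |T|<Q}(-1)^{|T|}\prod_{\nu\in T}(1-B_\nu)\pmod q .
\end{equation}
Indeed, the first sum is $1$ for $W=0$ and is $(-1)^{Q-1}\binom{W-1}{Q-1}$ for $W\geq1$. By Lucas' theorem the latter is congruent to $[Q\text{ divides }W]$.

Since $Q\leq qK$, there are $2^{O(K\log K)}$ products in \eqref{eq-bbr}. Each is a function of $O(K)$ atoms $F_\nu$ with levels greater than $j$ and primes different from $q$. Group these atoms by their coordinates and apply Lemma \ref{lm-interp}. Every indicator occurring there has the form $z_{j,q}(\sum_\nu\lambda_\nu F_\nu-d)$, with bounded integers $\lambda_\nu$ and a constant $d$ of $\DP$. So each product is a sum of $2^{O(K)}$ such expressions, and $f_q$ is an atom.
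\end{proof}

For $1\leq j\leq h$ and any prime $p$, put
\[
a_j(p)=\alt(\{p\},P_j,\dots,P_{h-1},\{r\}).
\]
In particular $a_h(p)=[p\neq r]$.

\begin{lm}\label{lm-blocks}
Let $a=a_j(p)\geq1$. Every $(a-1)$-block is a function of boundedly many atoms with levels at least $j$ and primes different from $p$. If $a\geq2$, it is a conjunction of $0/1$-valued such atoms with pairwise different primes.
\end{lm}

\begin{proof}
Use downward induction on $j$. For $j=h$ we have $a=1$ and $p\neq r$, and the atoms $e_{h,r}(x_i)$ suffice.

Let $j<h$ and $U=P_j\setminus\{p\}$. If $U$ is empty, then $a=a_{j+1}(p)$ and the induction hypothesis applies. Otherwise put $\mu=\min_{q\in U}a_{j+1}(q)$. List $P_j$ with $p$ first, if it belongs to $P_j$, and with a minimizing $q$ last. This shows that
\[
a\leq\mu+|U| .
\]

If $\mu\geq1$, then $a_{j+1}(q)-1\geq\mu-1\geq0$ for every $q\in U$. By induction, Lemma \ref{lm-count} applies with $b=\mu-1$. It represents all $(\mu-1+|U|)$-blocks, and these include all $(a-1)$-blocks.

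If $\mu=0$, then some $q\in U$ has $a_{j+1}(q)=0$, which forces $q=r$. So $r\in U$, $p\neq r$ and $a\leq|U|$. If $U=\{r\}$, then $a=1$ and the atoms $e_{h,r}(x_i)$ again suffice. Otherwise apply Lemma \ref{lm-count} to the set $U\setminus\{r\}$ with $b=0$, using those same atoms. It represents all $(|U|-1)$-blocks.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-lower}]
Let $\Phi$ have $m$ clauses.

For $\csat$, choose $r$ attaining the maximum in the definition of $\sigma$, and put $K=\lceil m^{1/\sigma}\rceil$. For a prime $p$ outside all the $P_j$ we have $a_1(p)=\sigma+1\geq2$. By Lemma \ref{lm-blocks}, $\Phi$ is a conjunction of $0/1$-valued atoms $f_\nu$ in pairwise different coordinates $(j_\nu,q_\nu)$. So $\Phi$ is satisfiable if and only if the equation $\sum_\nu f_\nu=\sum_\nu1_{j_\nu,q_\nu}$ has a solution.

For $\ceqv$, choose $p\in P_1$ and $r\in P_h$ with $a_2(p)=\tau$, and put $K=\lceil m^{1/\tau}\rceil$. By Lemma \ref{lm-blocks}, we may apply Lemma \ref{lm-count} with $j=1$, $U=\{p\}$ and $b=\tau-1$. It represents $\Phi$ by a single atom $f$. So $\Phi$ is unsatisfiable if and only if $f$ is identically $0$.

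Both reductions take time $2^{O(K\log K)}$, as required. Now let $e\geq2$ stand for $\sigma$ or $\tau$, and let $0<\eps\leq1$. An algorithm of time $2^{O(\log^{e-\eps}s)}$ would decide satisfiability of $\Phi$ in time
\[
2^{O(m^{1/e}\log m)}+2^{O(m^{1-\eps/e}\log^{e}m)},
\]
which contradicts SH.
\end{proof}

\subsection{Deterministic upper bound}

By the \emph{weight} of a tuple in $A^n$ we mean the number of its nonzero scalar coordinates in the frame.

\begin{lm}\label{lm-sparse}
Assume SESH. A nonempty set $Z$ from \eqref{eq-Z} contains a tuple of weight $O(\log^e s)$.
\end{lm}

\begin{proof}
Take $x\in Z$ of least weight. For a slot $c_0$, let $Y$ be the $c_0$-section through $x$, and let $a\in Y$ be the $c_0$-part of $x$. For the $i$-th nonzero scalar coordinate of $a$, let $y_i$ be the vector that cancels this coordinate and is zero elsewhere. Adding a nonempty sum of the $y_i$ lowers the weight, and so leaves $Y$. By Proposition \ref{prp-cube}, $a$ has $O(\log^e s)$ nonzero coordinates. Sum over the slots.
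\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-det}]
By Lemma \ref{lm-layered}, the outputs $g,g'$ of the two circuits are nodes of a layered system. The circuits agree somewhere if and only if the first set in \eqref{eq-Z} is nonempty. They differ somewhere if and only if the second set is nonempty for some slot $c_1$. By Lemma \ref{lm-sparse} it is enough to evaluate them on all tuples of weight $O(\log^e s)$. There are $2^{O(\log^{e+1}s)}$ such tuples.
\end{proof}

\subsection{Probabilistic upper bound}

\begin{lm}\label{lm-dense}
Assume SESH. A nonempty set $Z$ from \eqref{eq-Z} has density at least $2^{-O(\log^e s)}$ in $A^n$.
\end{lm}

\begin{proof}
First let $Y\subseteq V_{c_0}^n\cong\Z_r^N$ be a nonempty $c_0$-section. Pick $a\in Y$ and a maximal subspace $H$ with $(a+H)\cap Y=\{a\}$. Applying Proposition \ref{prp-cube} to a basis of $H$ gives $\dim H=O(\log^e s)$. By maximality, for every $v\notin H$ there is $\lambda\neq0$ such that $a+\lambda v+H$ meets $Y$. Thus the sets $H+\lambda^{-1}(Y-a)$, for $\lambda\neq0$, cover $\Z_r^N$. It follows that
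\[
|Y|\geq r^{N-\dim H-1}.
\]
So every nonempty section of $Z$, for any slot, has density at least $\delta=2^{-O(\log^e s)}$.

It remains to observe that a nonempty subset of a product $X_1\times\dots\times X_t$ has density at least $\delta^t$ if all its nonempty sections along the factors have density at least $\delta$. Indeed, one nonempty section along $X_t$ shows that at least a $\delta$-fraction of the elements of $X_t$ have a nonempty fibre. By induction, each of these fibres has density at least $\delta^{t-1}$. In our case $t=|C|$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-prob}]
Evaluate the two circuits on $2^{O(\log^e s)}$ independent random tuples. If they agree somewhere (for $\csat$) or differ somewhere (for $\ceqv$), then by Lemmas \ref{lm-layered} and \ref{lm-dense} a witness is found with probability at least $2/3$. Otherwise no witness exists.
\end{proof}

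\begin{proof}[Proof of Corollaries \ref{cor-worst} and \ref{cor-two}]
An algebra of Fitting length at most $h$ has the profile $(P,\dots,P)$ of length $h$ whenever $P$ contains the prime divisors of its order. This is because all block sizes in a finite nilpotent Mal'cev algebra divide its order \cite[Chapter 7]{fm}. So Corollary \ref{cor-worst} follows from Theorems \ref{thm-lower} and \ref{thm-prob} and Lemma \ref{lm-alt}(2).

For $\omega=2$ we get $\sigma=\tau=h-1$, which is the upper bound in Corollary \ref{cor-two}. For the lower bound we use the reductions in the proof of \cite[Theorem 3]{kom21}. For any nilpotent algebra of Fitting length $h$, they transform a 3-SAT or graph colouring instance of size $m$ into instances of $\csat$ and $\ceqv$ in time $2^{O(m^{1/(h-1)})}$. They do not themselves rely on ETH. Since 3-SAT reduces to colouring with linear growth in size, the last step of the proof of Theorem \ref{thm-lower} applies.
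\end{proof}

\section{The group case}\label{sec-groups}

For a finite group $\m G$, the problems $\polsat(\m G)$ and $\poleqv(\m G)$ ask whether two words in variables and constants, of total length $s$, agree on some input and on all inputs, respectively. We say that $\m G$ has profile $\PP$ if it has normal subgroups $1=N_0\leq\dots\leq N_h=G$ such that each $N_j/N_{j-1}$ is nilpotent and the prime divisors of its order lie in $P_j$. Every solvable group has a profile.

\begin{thm}\label{thm-groups}
Assume SESH, and let $\m G$ have profile $\PP$. The bounds of Theorems \ref{thm-det} and \ref{thm-prob} for $\csat$ and $\ceqv$ hold for $\polsat(\m G)$ and $\poleqv(\m G)$, respectively.
\end{thm}

\begin{proof}
Lemmas \ref{lm-sparse} and \ref{lm-dense} concern arbitrary layered systems, so we only need a frame and an analogue of Lemma \ref{lm-layered}.

The frame is built as in Proposition \ref{prp-frame}. Modulo $N_{j-1}$, the group $N_j$ is the direct product of its Sylow subgroups. Let $K_p$ be the product of those for primes other than $p$. It is normal in $G/N_{j-1}$, and $G/N_{j-1}$ is the fibre product over $G/N_j$ of its quotients by the $K_p$. In each of these quotients, refine the image of $N_j$ by a chief series. Its factors are elementary abelian $p$-groups. Each factor $V_c$ becomes a slot of level $j$ and prime $p$, preceded by the slots of $G/N_j$ and of the higher factors of the same series.

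Choose a transversal for $V_c$ in the quotient of $G$ in which $V_c$ is a normal subgroup. Multiplication then has the form
\[
(xy)_c=x_c+\bar x\cdot y_c+\kappa(\bar x,\bar y),
\]
where $\bar x$ is the tuple of components of $x$ in the slots preceding $c$, the dot is the conjugation action, and $\kappa$ is a fixed cocycle.

Replace inverses by positive powers, and take as nodes the letters and the prefixes of the two words. For a prefix $g_i=y_1\cdots y_i$ we get
\[
(g_i)_c=(y_1)_c+\sum_{\nu=2}^{i}\bigl(\bar g_{\nu-1}\cdot(y_\nu)_c+\kappa(\bar g_{\nu-1},\bar y_\nu)\bigr).
\]
Each $y_\nu$ is a variable or a constant, so this is a layered system of size $O(s)$.
\end{proof}

For every solvable group of Fitting length $h\geq3$, the paper \cite{ikkw} reduces 3-SAT or colouring to $\polsat$ and $\poleqv$ in time $2^{O(m^{1/(h-1)})}$. Together with Theorem \ref{thm-groups} and Lemma \ref{lm-alt}(2), this gives the following.

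\begin{cor}
Assume SH and SESH. For every group of order $p^aq^b$ and Fitting length $h\geq3$, both $\polsat$ and $\poleqv$ have exponent exactly $h-1$. In particular, for the symmetric group $\m S_4$ both have exponent $2$.
\end{cor}

\section{Conclusions}

Under SH and SESH, the worst-case probabilistic exponents of $\csat$ and $\ceqv$ are now determined for every profile. This conclusion survives a weakening of SESH to the bound $2^{n^{1/(d-1)-o(1)}}$. The hypothesis enters only in the last line of the proof of Proposition \ref{prp-cube}, which would then give $\ell\leq\log^{e+o(1)}s$.

Two questions remain open. First, as in \cite{ikk20}, the deterministic bound exceeds the probabilistic one by a factor of $\log s$ in the exponent, and we do not know whether SESH alone can remove it. Second, an individual algebra may be easier than its profile suggests. For example, a direct product is no harder than its factors. Corollary \ref{cor-two} settles every algebra of Fitting length at least three whose order has two prime divisors. With more primes, a formula for each single algebra would have to record which components actually interact.

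\end{document}
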